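\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\PAut}{PAut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{center}
{\bf\Large Non-integer intersection densities in degree $pq$:\\[1ex] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The intersection density of a finite transitive group is the largest size of a set of its elements that pairwise agree at some point, divided by the order of a point stabilizer. Behajaina, Maleki and Razafimahatratra proved that if $q$ and $p=\frac{q^k-1}{q-1}$ are odd primes with $k<q$, then some transitive group of degree $pq$ has intersection density $\frac qk$.

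We prove this theorem in about a page, using linear forms on $\F_{q^k}$ and the pigeonhole principle. The proof needs no coding theory, no derangement graphs and no earlier result on intersecting sets. The same argument gives one inclusion in the description of all densities in degree $pq$ conjectured by these authors. We also shorten the proofs of their results on the kernel of the action on blocks.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a finite set. We call $\cF\subset\sym(\Omega)$ \emph{intersecting} when each pair $g,h\in\cF$ satisfies $\omega^g=\omega^h$ for at least one $\omega\in\Omega$. Deza and Frankl \cite{DF} showed that such a set has at most $(|\Omega|-1)!$ elements. By the work of Cameron and Ku \cite{CK} and of Larose and Malvenuto \cite{LM}, only the cosets of point stabilizers reach this size. In a smaller transitive group $G\leq\sym(\Omega)$, an intersecting set can be larger than a point stabilizer $G_\omega$. Li, Song and Pantangi \cite{LSP} measure this by the \emph{intersection density}
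\[
\rho(G)=\max\left\{|\cF|/|G_\omega| \;:\; \cF\subset G \mbox{ is intersecting}\right\}.
\]
As in \cite{MRS}, we write $\mathcal I_n$ for the set of densities of the transitive groups of degree $n$.

Let $p>q$ be odd primes. Hujdurovi\'c, Kutnar, Maru\v si\v c and Miklavi\v c \cite{HKMM} proved that $\mathcal I_{2p}=\{1,2\}$. Meagher, Razafimahatratra and Spiga \cite{MRS} conjectured that $\mathcal I_{pq}=\{1\}$, but Hujdurovi\'c et al.\ \cite{HKKMMO} used cyclic codes to build groups of degree $pq$ and density $q$. Behajaina, Maleki and Razafimahatratra then showed that a density in degree $pq$ need not be an integer. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem~1.7]{BMR}}]\label{thm:main}
Let $q$ be an odd prime and let $k<q$ be such that $p=\frac{q^k-1}{q-1}$ is an odd prime. Then $\frac qk\in\mathcal I_{pq}$.
\end{thm}

The proof in \cite[Section~5]{BMR} has three parts. First, a group is built from the dual of a cyclic code with a prescribed zero, and is extended by the Frobenius automorphism of that code. Second, the lower bound uses the fact that no codeword has full weight, which is deduced in \cite{HKKMMO} from an estimate of McEliece. Third, for the upper bound, the derangement graph is described in terms of lexicographic products and its cocliques are bounded coset by coset. The later work \cite{MR} on degree $3p$ also determines the structure of derangement graphs.

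We use the same group, but write its elements down directly in terms of linear forms on $\F_{q^k}$. The construction then comes down to one composition formula, and the weight estimate is replaced by the fact that a linear form in at least two variables has a non-zero kernel. For the upper bound we look only at the most frequent power of the Frobenius map in an intersecting set, so there is no graph to describe. One idea is retained from earlier work: in this group, two elements that permute the blocks differently can agree in one block at most. It is used in \cite[Section~5.2]{BMR}, and before that, for blocks of size $2$, in \cite[Lemma~4.2]{HKMM}.

The argument also applies to every non-zero cyclic code without words of full weight. For a cyclic code $C$, let $\PAut(C)$ be the group of coordinate permutations preserving $C$, and let $\sigma$ be the cyclic shift. Our second result gives one of the two inclusions in \cite[Conjecture~6.1(ii)]{BMR}. For $q=3$, the groups involved are among those analysed in \cite{MR}.

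\begin{thm}\label{thm:codes}
Let $p>q$ be odd primes and let $C\leq\F_q^p$ be a non-zero cyclic code in which every word has a zero entry. If the normalizer of $\langle\sigma\rangle$ in $\PAut(C)$ has an element of order $d<q$, then $\frac qd\in\mathcal I_{pq}$.
\end{thm}

Lastly, we give a brief proof of the following statement, which contains Theorems~1.4 and~1.5 of \cite{BMR}.

\begin{thm}\label{thm:kernel}
Let $p>q$ be odd primes and let $G$ be transitive of degree $pq$, with a system of blocks of size $q$. Let $H$ be the kernel of the action on these blocks, and suppose that $N\leq H$ is a minimal normal subgroup of $G$.
\begin{enumerate}[(i)]
\item If $N$ is non-abelian or $H$ contains a derangement, then $\rho(G)=1$.
\item If $\rho(G)>1$, then there is a non-zero cyclic code in $\F_q^p$ in which every word has a zero entry.
\end{enumerate}
\end{thm}

Sections~\ref{sect:background} and~\ref{sect:main} contain the whole proof of Theorem~\ref{thm:main}. The other two theorems are proved in Section~\ref{sect:others}, and Section~\ref{sect:future} indicates what the method leaves open.

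\section{Background results}\label{sect:background}

In this section and the next, $p$, $q$ and $k$ are as in Theorem~\ref{thm:main}. Since $p=1+q+\dots+q^{k-1}$ is prime, we have $k\geq2$. We view $E=\F_{q^k}$ as a $k$-dimensional vector space over $\F_q$. The group $E^\times$ has order $p(q-1)$, and we let $U$ be its subgroup of order $p$. Put
\[
R=\{1,q,\dots,q^{k-1}\}.
\]
These $k$ integers are less than $p$. They form a multiplicative group modulo $p$, because $q^k\equiv1\pmod p$.

\begin{lem}\label{lem:U}
The following hold.
\begin{enumerate}[(i)]
\item Every non-zero subspace of $E$ contains an element of $U$.
\item For distinct pairs $(a,r),(b,s)\in U\times R$, the equation $au^r=bu^s$ has no solution $u\in U$ if $r=s$, and exactly one if $r\neq s$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The prime $p$ exceeds $q-1$, so $U\cap\F_q^\times=1$. Comparing orders gives $E^\times=U\F_q^\times$, so each non-zero vector has a scalar multiple in $U$.

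(ii) The equation reads $u^{r-s}=b/a$. If $r=s$, then $a\neq b$ and there is no solution. Otherwise $p\nmid r-s$, so $u\mapsto u^{r-s}$ is a bijection of $U$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

\subsection{The group}

Let $C$ be the space of $\F_q$-linear forms $E\to\F_q$. It has $q^k$ elements, and exactly $q^{k-1}$ of them take a given value at a given non-zero vector. For $a\in U$, $r\in R$ and $f\in C$, define a permutation of $\Omega=U\times\F_q$ by
\begin{equation}\label{eq:def}
[a,r,f]:\ (u,t)\longmapsto\bigl(au^r,\ t+f(u)\bigr).
\end{equation}
Applying $[a,r,f]$ and then $[b,s,g]$ gives $[ba^s,\,rs \bmod p,\,h]$, where $h(x)=f(x)+g(ax^r)$. The map $h$ is linear because $r$ is a power of $q$. Hence the permutations \eqref{eq:def} form a group $G$. It is transitive of degree $pq$, as $[a,1,f]$ sends $(1,0)$ to $(a,f(1))$.

The permutation $[a,r,f]$ determines $(a,r)$ by Lemma~\ref{lem:U}(ii). It also determines $f$, since every vector is a multiple of an element of $U$. Therefore $|G|=pkq^k$ and
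\begin{equation}\label{eq:stab}
|G_\omega|=kq^{k-1}.
\end{equation}

\subsection{The intersecting sets of $G$}\label{ssec:count}

By \eqref{eq:def}, the permutations $[a,r,f]$ and $[b,s,g]$ agree at some point if and only if
\begin{equation}\label{eq:agree}
au^r=bu^s\quad\mbox{and}\quad f(u)=g(u)\qquad\mbox{for some } u\in U.
\end{equation}

\noindent{\bf Lower bound.} For $f,g\in C$, the kernel of $f-g$ is non-zero because $k\geq2$, so it meets $U$ by Lemma~\ref{lem:U}(i). Thus $H=\{[1,1,f]: f\in C\}$ is an intersecting set of size $q^k$.

\medskip
\noindent{\bf Upper bound.} Let $\cF\subset G$ be an intersecting set of maximum size. Then $|\cF|\geq q^k>kq^{k-1}$, so more than $q^{k-1}$ members of $\cF$ have the same exponent $r\in R$. By \eqref{eq:agree} and Lemma~\ref{lem:U}(ii), they also have the same coefficient $a$.

Suppose that $\cF$ contains some $[b,s,g]$ with $(b,s)\neq(a,r)$. By Lemma~\ref{lem:U}(ii), only one $u\in U$ can satisfy $au^r=bu^s$. By \eqref{eq:agree}, every $[a,r,f]\in\cF$ has $f(u)=g(u)$ at this same $u$. But only $q^{k-1}$ forms $f$ take this value at $u$, a contradiction. Hence $\cF\subset\{[a,r,f]: f\in C\}$, and $|\cF|\leq q^k$.

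\medskip
The two bounds and \eqref{eq:stab} give $\rho(G)=q^k/(kq^{k-1})=q/k$. Theorem~\ref{thm:main} is proved. \qed

\begin{rmk}
The proof also shows that the maximum intersecting sets of $G$ are exactly the cosets of $H$. To compare with \cite{BMR}, let $\zeta$ generate $U$. The words $(f(\zeta^j))_{0\leq j<p}$, for $f\in C$, form the dual of the cyclic code with defining zero $\zeta$. So the map $(\zeta^j,t)\mapsto(t,j)$ identifies $G$ with the group called $M(C)$ there.
\end{rmk}

\section{Proofs of Theorem~\ref{thm:codes} and Theorem~\ref{thm:kernel}}\label{sect:others}

\subsection{Proof of Theorem~\ref{thm:codes}}

Index the coordinates by a multiplicative group $U$ of order $p$, so that $C$ is a space of functions $U\to\F_q$ and $\langle\sigma\rangle$ consists of the maps $u\mapsto au$. The given element $\tau$ of order $d$ normalizes $\langle\sigma\rangle$, so it has the form $u\mapsto a_0u^{r_0}$. Since $d<p$, we have $\langle\tau\rangle\cap\langle\sigma\rangle=1$. Hence $r_0$ generates a subgroup $R$ of order $d$ in $\mathbb Z_p^\times$.

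The code $C$ is invariant under $\langle\sigma,\tau\rangle$, which consists of the maps $u\mapsto au^r$ with $a\in U$ and $r\in R$. So \eqref{eq:def} defines a group $G$ of order $pd|C|$. As $C$ is non-zero and cyclic, evaluation at any $u\in U$ is a non-zero linear map $C\to\F_q$, and it takes each value exactly $|C|/q$ times. In particular, $G$ is transitive and $|G_\omega|=d|C|/q$.

Every word has a zero, so $\{[1,1,f]:f\in C\}$ is intersecting. A maximum intersecting set $\cF$ therefore has at least $|C|>d|C|/q$ members, and more than $|C|/q$ of them share an exponent $r$. Lemma~\ref{lem:U}(ii) holds for this $U$ and $R$, with the same proof, so these members share a coefficient $a$. As in \S\ref{ssec:count}, a member $[b,s,g]\in\cF$ with $(b,s)\neq(a,r)$ would force more than $|C|/q$ words to take the same value at one point, which is impossible. Hence $|\cF|=|C|$ and $\rho(G)=q/d$. \qed

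\subsection{Proof of Theorem~\ref{thm:kernel}}

The orbits of the non-trivial normal subgroup $N$ have a common size, which divides $q$, so they are the blocks. Choose a $p$-element $z\in G$ that permutes the $p$ blocks cyclically. Then $z^p\in H\leq\sym(q)^p$ and $p\nmid|H|$, so $z^p=1$.

\medskip
\noindent(i) It suffices to find $x\in H$ that acts as a $q$-cycle on every block. Indeed, no two of the $pq$ permutations $x^iz^j$, with $0\leq i<q$ and $0\leq j<p$, then agree at any point. For an intersecting set $\cF$, the sets $\cF x^iz^j$ are therefore pairwise disjoint, and $|\cF|\leq|G|/pq=|G_\omega|$. This is the usual clique-coclique argument \cite{GM}.

Suppose that $N$ is non-abelian. Then $N=S_1\times\dots\times S_m$ for isomorphic non-abelian simple groups $S_i$, and each normal subgroup of $N$ is a product of some of the $S_i$ (see \cite[Section~4.3]{DM}). We use a standard way of finding semiregular elements in such a product. Since $q$ divides $|N|$, each $S_i$ has an element $x_i$ of order $q$. The product $x=x_1\cdots x_m$ has order $q$ and lies in no proper normal subgroup of $N$. It therefore acts non-trivially on each block, and so acts there as a $q$-cycle.

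Suppose that $N$ is abelian. It induces a regular group on each block, so we may identify the block with $\F_q$ in such a way that $N$ induces the translations. The group $H$ normalizes $N$, so it acts on the block by maps $t\mapsto\lambda t+c$. Such a map has a fixed point unless it is a non-zero translation. Hence any derangement in $H$ serves as $x$.

\medskip
\noindent(ii) By (i), $N$ is abelian and contains no derangement. Identify one block $B$ with $\F_q$ as above. For $n\in N$ and $j\in\mathbb Z_p$, the element $z^jnz^{-j}$ acts on $B$ as translation by some $c_j(n)\in\F_q$, and $c_j(n)=0$ exactly when $n$ fixes a point of $B^{z^j}$. The words $(c_j(n))_{j\in\mathbb Z_p}$ form a non-zero additive subgroup of $\F_q^p$, which is a subspace because $q$ is prime. It is a cyclic code because $c_j(znz^{-1})=c_{j+1}(n)$. Every $n\in N$ fixes a point, so every word has a zero entry. \qed

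\section{Future work}\label{sect:future}

The count in \S\ref{ssec:count} uses two features of the group: it acts on the blocks by affine maps, and the stabilizer of a block acts on that block by translations. If the stabilizer also induces maps $t\mapsto\lambda t+c$ with $\lambda\neq1$, then agreement inside a block is no longer a single linear condition. It would be interesting to extend the count to that case, which is needed for \cite[Conjecture~1.6]{BMR}. We do not settle that conjecture, nor the reverse inclusion in \cite[Conjecture~6.1(ii)]{BMR}.

\begin{thebibliography}{99}

\bibitem{BMR} A.~Behajaina, R.~Maleki and A.~S.~Razafimahatratra, Intersection density of imprimitive groups of degree $pq$, arXiv:2207.07762.

\bibitem{CK} P.~J.~Cameron and C.~Y.~Ku, Intersecting families of permutations, \emph{European J. Combin.} 24 (2003), 881--890.

\bibitem{DF} M.~Deza and P.~Frankl, On the maximum number of permutations with given maximal or minimal distance, \emph{J. Combin. Theory Ser. A} 22 (1977), 352--360.

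\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{GM} C.~Godsil and K.~Meagher, \emph{Erd\H os--Ko--Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2016.

\bibitem{HKKMMO} A.~Hujdurovi\'c, K.~Kutnar, B.~Kuzma, D.~Maru\v si\v c, \v S.~Miklavi\v c and M.~Orel, On intersection density of transitive groups of degree a product of two odd primes, arXiv:2107.09327.

\bibitem{HKMM} A.~Hujdurovi\'c, K.~Kutnar, D.~Maru\v si\v c and \v S.~Miklavi\v c, Intersection density of transitive groups of certain degrees, \emph{Algebr. Comb.} 5 (2022), 289--297; arXiv:2104.04699.

\bibitem{LM} B.~Larose and C.~Malvenuto, Stable sets of maximal size in Kneser-type graphs, \emph{European J. Combin.} 25 (2004), 657--673.

\bibitem{LSP} C.~H.~Li, S.~J.~Song and V.~R.~T.~Pantangi, Erd\H os--Ko--Rado problems for permutation groups, arXiv:2006.10339.

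\bibitem{MR} R.~Maleki and A.~S.~Razafimahatratra, The Erd\H os--Ko--Rado theorem for non-quasiprimitive groups of degree $3p$, arXiv:2309.09906.

\bibitem{MRS} K.~Meagher, A.~S.~Razafimahatratra and P.~Spiga, On triangles in derangement graphs, \emph{J. Combin. Theory Ser. A} 180 (2021), 105390.

\end{thebibliography}

\end{document}
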